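# Sharp refractory thresholds for bumps and travelling waves in a stochastic neural network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse the three-state stochastic neural network of Gong and Robinson, in which a refractory neuron recovers with probability $p$ per time step. Avitabile and Wedgwood found numerically that small $p$ favours travelling waves and large $p$ favours stationary bumps. We locate both transitions exactly and prove the corresponding statements for the finite Markov chain. For steep firing rates, every nondegenerate stationary pattern is unstable if $p<p_*=(\sqrt{13}-1)/6$. Above $p_*$, its stability is decided by an explicit condition on its interfaces. The value $p_*$ does not depend on the kernel, the gain, the firing threshold, the shape of the sigmoid or the spatial dimension. In a network of $N$ neurons, unstable bumps are lost within $O(\log N)$ steps, whereas stable ones survive exponentially long and diffuse with an explicit covariance. On a long ring with lateral inhibition, the wave of speed $c$ is nonlinearly stable below $p_{\rm tw}=(w(c)-w(2c))/(w(c)-w(4c))$, where $w$ is the kernel, and unstable above this value.

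## 1. Introduction

Localised activity in neural tissue may stay in place or propagate, and local negative feedback is one mechanism that selects between these behaviours. In neural fields with Heaviside firing rate, both kinds of pattern can be constructed from their threshold crossings [2], and their stability can be studied with Evans functions [5]. Linear adaptation is known to make bumps drift or oscillate [6]. Refractoriness has a similar effect, both in fields [13, 18] and in cellular automata [8, 9].

Refractoriness and synaptic depression multiply the firing rate, and this complicates the analysis. In the Heaviside limit the feedback variable jumps at the interface, so the linearisation depends on the sign of the perturbation. The piecewise-smooth method of Kilpatrick and Bressloff [10] treats perturbations of fixed sign, and hence real eigenvalues only. The same restriction appears in the recent work of Palmer, Cihak, Avitabile and Kilpatrick [16]. Such an analysis can detect instability, but cannot establish stability.

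Avitabile and Wedgwood [3] studied the Gong–Robinson automaton on a ring. They constructed bumps and waves for $p=1$ and a Heaviside rate, and derived approximate probability mass functions for $p<1$. They assessed bump stability with a map for the threshold crossings that carries no refractory variable, and wave stability for a sign-restricted class of perturbations. For $p<1$, stability was computed by equation-free continuation. This revealed three regimes as $p$ increases: waves only, coexistence, and bumps only.

The present paper derives these regimes from the Markov chain and gives their boundaries in closed form. For bumps, we keep the firing rate smooth and take the steep limit in the eigenvalue problem, as Nishiura and Fujii [14] did for reaction–diffusion systems. The transition layer leaves behind a single scalar function $G(\lambda)$, which we control on the whole exterior of the unit disc. This settles oscillatory modes and produces the threshold $p_*$. For waves, the interface dynamics is piecewise linear at leading order. We treat all signs of the perturbation at once by a frequency-domain estimate, which turns out to be sharp.

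Several auxiliary steps adapt known ideas. Persistence of bumps for steep sigmoids goes back to [12, 15]. Wandering of bumps was derived for noisy fields in [11], and proved by Agathe-Nerine [1] for Hawkes networks with cosine coupling and no refractoriness. We use the asymptotic-phase method of that paper; see also [4]. Our frequency estimate is a version of the circle criterion, combined with the identity $x_+^2=x\,x_+$ as in [19].

Section 2 describes the model. Section 3 constructs bumps and determines their spectra, and Section 4 transfers the results to the finite network. Section 5 treats travelling waves. Section 6 gives an example with all three regimes, and Section 7 contains concluding remarks.

## 2. Model description

### 2.1. State variables and model definition

We place $N=n^d$ neurons at the points $x_i$ of a uniform grid on $\mathbb X=(\mathbb R/2L\mathbb Z)^d$. The case $d=1$ is the ring of [3]. Put $\omega=|\mathbb X|/N$. The *measure* of a set of neurons is $\omega$ times its cardinality.

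Each neuron is refractory, quiescent or spiking, written $u_i(t)=-1,0,1$. The synaptic profile is
$$J(x,t)=\kappa\omega\sum_i W(x-x_i)\mathbf 1\{u_i(t)=1\},$$
where $\kappa>0$ and $W$ is smooth and even. Given the present state, neurons update independently:

- a spiking neuron becomes refractory;
- a refractory neuron becomes quiescent with probability $p\in(0,1]$, and otherwise stays refractory;
- a quiescent neuron spikes with probability $f(J(x_i,t))$, and otherwise stays quiescent.

Here $f(I)=S(\beta(I-h))$ with $h,\beta>0$. The sigmoid $S$ is smooth with bounded derivatives, and satisfies $S'>0$, $S(-\infty)=0$, $S(\infty)=1$, and $yS'(y)\to0$ as $|y|\to\infty$. The logistic function used in [3] is an example.

### 2.2. Mean-field map

Let $Ka=\kappa W*a$. The densities $a$ and $r$ of spiking and refractory neurons evolve, in the mean-field approximation, under
$$\Phi(a,r)=\big(f(Ka)(1-a-r),\ a+(1-p)r\big).$$
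We work in $\mathcal H=H^{-k}(\mathbb X;\mathbb R^2)$ with $k=d+1$. The operator $K$ maps $H^{-k}$ compactly into $C^k$, and $C^k$ functions are bounded multipliers on $H^{-k}$. Hence $\Phi$ is smooth on $\mathcal H$, with derivatives bounded on bounded sets. It commutes with translations and with $x\mapsto-x$, which are isometries of $\mathcal H$.

The microscopic state
$$z_N(t)=\omega\sum_i\big(\mathbf 1\{u_i(t)=1\},\mathbf 1\{u_i(t)=-1\}\big)\delta_{x_i}$$
lies in a fixed bounded subset of $\mathcal H$. Constants $C,c_0>0$ may change from line to line and never depend on $N$.

**Lemma 2.1 (Finite-size noise).** Fix $\beta$ and write $z_N(t+1)=\Phi(z_N(t))+\eta(t+1)$. Conditionally on the past, and uniformly in it,
$$\|\mathbb E\,\eta(t+1)\|=o(1/N),\qquad \Pr(\|\eta(t+1)\|>x)\le Ce^{-c_0Nx^2}.$$

*Proof.* Let $\pi_N=\omega\sum_i\delta_{x_i}$. The conditional mean of $\eta$ is $(f(J)(\pi_N-1),0)$. The Fourier coefficients of $\pi_N-1$ are bounded and supported on $n\mathbb Z^d\setminus\{0\}$, so its norm is $O(n^{-k})=o(1/N)$.

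The centred part of $\eta$ is a sum of $N$ independent vectors of norm at most $C/N$. For $N$ independent centred Hilbert-space vectors of norm at most $A$, the norm of the sum exceeds $x$ with probability at most $2e^{-x^2/(2NA^2)}$ [17]. ∎

## 3. Bump solutions of the mean-field model

### 3.1. Bump construction

For $\varphi\in[0,1]$, set
$$P_1(\varphi)=p+(1+p)\varphi,\qquad q(\varphi)=\frac p{P_1(\varphi)},\qquad m=2+\frac1p .$$
Equilibria of $\Phi$ are the pairs $(F(J),F(J)/p)$, where
$$J=KF(J),\qquad F=f\,q(f),\qquad F'=f'\,q(f)^2. \tag{3.1}$$
Their quiescent density is $q(f(J))$. Note that $\int_0^1q^2\,d\varphi=1/m$.

A *pattern* is a solution of the Heaviside version of (3.1),
$$J_0=m^{-1}K\mathbf 1_\Omega,\qquad \Omega=\{J_0>h\},$$
whose interface $\Gamma=\{J_0=h\}$ is nonempty and satisfies $\nabla J_0\ne0$ on $\Gamma$. This includes the bumps and multi-bumps of [3] with transversal crossings. Let $\nu$ be surface measure on $\Gamma$ divided by $|\nabla J_0|$; for $d=1$, surface measure is counting measure. Amari's interface operator is
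$$Mv(x)=\frac\kappa m\int_\Gamma W(x-y)v(y)\,d\nu(y).$$
It is compact and self-adjoint on $L^2(\Gamma,\nu)$. On $C^1(\mathbb X)$ it has the same nonzero eigenvalues, with the same algebraic multiplicities.

Differentiation gives $M\partial_jJ_0=\partial_jJ_0$. We call the pattern *nondegenerate* if $\partial_1J_0,\dots,\partial_dJ_0$ form a basis of $\ker(I-M)$. In that case
$$\Lambda=\int_\Gamma\nabla J_0\nabla J_0^T\,d\nu$$
is positive definite.

**Lemma 3.1 (Transition layer).** Suppose that, as $\beta\to\infty$, $J_\beta\to J_0$ in $C^1$ and $\chi_\beta\to\chi$ in $C[0,1]$. Then, weakly as measures,
$$\chi_\beta(f(J_\beta))\,f'(J_\beta)\,dx\to\Big(\int_0^1\chi\Big)\nu .$$
Moreover, the operators $v\mapsto K[\chi_\beta(f(J_\beta))f'(J_\beta)v]$ converge in norm on $C^1$ to $m(\int_0^1\chi)M$.

*Proof.* Away from $\Gamma$, $f'(J_\beta)\to0$ uniformly. In a fixed thin tube around $\Gamma$, $J_\beta$ is strictly monotone on each normal segment, with normal derivative bounded away from zero. Use $\varphi=f(J_\beta)$ as the variable on that segment. Its range tends to $(0,1)$, and for fixed $\varphi$ the corresponding point tends to $\Gamma$. Dominated convergence gives the first claim.

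The functions $\partial^\alpha W(x-\cdot)v$, with $|\alpha|\le1$ and $\|v\|_{C^1}\le1$, form a bounded equicontinuous family. Weak convergence is uniform on such a family, which gives the second claim. ∎

**Proposition 3.2 (Bump construction).** Let $J_0$ be nondegenerate. For large $\beta$, equation (3.1) has a smooth solution $J_\beta$, with $J_\beta\to J_0$ in $C^1$. If $J_0$ is even, so is $J_\beta$.

*Proof.* For $(J,s)\in C^1\times\mathbb R^d$, consider
$$J-KF(J)=s\cdot\nabla J_0,\qquad \int(J-J_0)\nabla J_0=0 .$$
The residual at $(J_0,0)$ tends to zero. By Lemma 3.1, as $(\beta,J)\to(\infty,J_0)$ the derivative converges in norm to
$$(v,s)\mapsto\Big(v-Mv-s\cdot\nabla J_0,\ \int v\nabla J_0\Big).$$
This operator is invertible, because the eigenvalue $1$ of $M$ is semisimple and the pattern is nondegenerate. The contraction principle gives a unique solution in a fixed small ball, and this solution tends to $(J_0,0)$.

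Multiply the first equation by $\nabla[F(J)]$ and integrate. The left side vanishes, since $W$ is even. Hence $(\int F'(J)\nabla J\,\nabla J_0^T)s=0$. The matrix tends to $\Lambda/m$, so $s=0$. Smoothness follows from (3.1), and evenness from uniqueness. ∎

We denote the corresponding equilibrium by $z_\beta$. Inside integrals over $\mathbb X$, the symbols $f,f',q$ stand for $f(J_\beta),f'(J_\beta),q(f(J_\beta))$.

### 3.2. Bump stability

The linearisation at $z_\beta$ is
$$\mathcal L(a,r)=\big(f'q\,Ka-fa-fr,\ a+(1-p)r\big).$$
It is a compact perturbation of multiplication by a $2\times2$ matrix with characteristic polynomial $P(\lambda,f)$, where
$$P(\lambda,\varphi)=\lambda^2-(1-p-\varphi)\lambda+p\varphi .$$
We have $P(1,\varphi)=P_1(\varphi)>0$ and $P(-1,\varphi)=1+(1-p)(1-\varphi)>0$. Both roots therefore lie in the open unit disc whenever $p\varphi<1$. Since $\max f<1$, the spectrum of $\mathcal L$ outside some disc of radius less than $1$ consists of isolated eigenvalues of finite multiplicity.

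Eliminating $r$, we see that $\lambda$ with $|\lambda|\ge1$ is an eigenvalue exactly when there is $v=Ka\neq0$ with
$$v=T_\beta(\lambda)v:=K(g_\lambda v),\qquad g_\lambda=\frac{f'q}{D(\lambda,f)}, \tag{3.2}$$
where
$$D(\lambda,\varphi)=\lambda+\varphi+\frac{\varphi}{\lambda-1+p}=\frac{P(\lambda,\varphi)}{\lambda-1+p}.$$
Lemma 3.1 gives, in operator norm,
$$T_\beta(\lambda)\to mG(\lambda)M,\qquad G(\lambda)=\int_0^1\frac{q(\varphi)}{D(\lambda,\varphi)}\,d\varphi . \tag{3.3}$$
The convergence is locally uniform on $|\lambda|\ge1$, except at $e^{\pm2\pi i/3}$ when $p=1$. The function $G$ depends on no parameter other than $p$. For real $\lambda\neq1$ with $|\lambda|\ge1$, partial fractions give
$$G(\lambda)=\frac{p(\lambda-1+p)}{(\lambda-1)((1+p)\lambda+p^2)}\,\log\frac{(1+2p)\lambda(\lambda-1+p)}{p(\lambda^2+p\lambda+p)} .$$

We shall use the following identity, checked by differentiating in $\alpha$:
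$$\int_\alpha^\rho\frac{\rho-\varphi}{P_1(\varphi)^3}\,d\varphi=\frac{(\rho-\alpha)^2}{2P_1(\alpha)^2P_1(\rho)} . \tag{3.4}$$
Since $D(1,\varphi)=1/q(\varphi)$, it yields
$$G(1)=\frac1m,\qquad G'(1)=-p\int_0^1\frac{p^2-\varphi}{P_1^3}\,d\varphi=-\frac{3p^2+p-1}{2(1+2p)^2}. \tag{3.5}$$
Define
$$p_*=\frac{\sqrt{13}-1}{6}\approx0.434,\qquad \mu_-(p)=\frac1{mG(-1)}=-\frac{2(1+p-p^2)}{(1+2p)(2-p)\log\frac{(1+2p)(2-p)}p}.$$
By (3.5), $G'(1)$ changes sign at $p_*$. The next lemma shows that no complex mode can become unstable before this happens.

**Lemma 3.3 (Absence of oscillatory modes).** Let $p>p_*$.

1. If $p<1$, then $\operatorname{Im}G(\lambda)<0$ whenever $|\lambda|\ge1$ and $\operatorname{Im}\lambda>0$.
2. We have $0<G<1/m$ on $(1,\infty)$, and $G(-1)\le G<0$ on $(-\infty,-1]$.

*Proof.* Let $p<1$ and $\lambda=e^{i\theta}$ with $0<\theta<\pi$. Put
$$s=2-2\cos\theta,\qquad \rho=|\lambda-1+p|^2=p^2+(1-p)s,\qquad Q=|P(\lambda,\varphi)|^2 .$$
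Then $\operatorname{Im}D=(1-\varphi/\rho)\sin\theta$ and $|D|^2=Q/\rho$. Thus
$$\operatorname{Im}G(\lambda)=-p\,\mathcal I\sin\theta,\qquad \mathcal I=\int_0^1\frac{\rho-\varphi}{P_1Q}\,d\varphi .$$
If $\rho\ge1$, then $\mathcal I>0$. Suppose that $\rho<1$, that is, $s<1+p$. Expansion gives
$$Q=P_1^2-sE+p\varphi s^2,\qquad E=-(1-p)+(1+3p+p^2)\varphi+p\varphi^2 .$$
Since $s<2$ and $P_1\ge p$,
$$Q\le P_1^2+(1-p)s\le\frac\rho{p^2}P_1^2 . \tag{3.6}$$

For a lower bound, write $Q-(1-s/2)^2P_1^2=sR(s)$, where $R$ is affine in $s$. We have $R(2)\ge0$, because $Q\ge0$ at $\theta=\pi/2$. Also
$$R(0)=P_1^2-E=(1-p+p^2)-(1+p-p^2)\varphi+(1+p+p^2)\varphi^2\ge\tfrac34-\tfrac54\varphi+\varphi^2>0 .$$
Therefore $R\ge0$ on $[0,2]$, and
$$Q\ge\Big(1-\frac s2\Big)^2P_1^2\ge\Big(1-\frac s{1+p}\Big)^2P_1^2=\Big(\frac{1-\rho}{1-p^2}\Big)^2P_1^2 . \tag{3.7}$$
Use (3.6) where $\varphi<\rho$ and (3.7) where $\varphi>\rho$, and integrate with (3.4):
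$$2P_1(\rho)\,\mathcal I\ge\rho-\Big(\frac{1-p^2}{1+2p}\Big)^2>p^2-\Big(\frac{1-p^2}{1+2p}\Big)^2 .$$
The last expression is positive precisely when $3p^2+p-1>0$.

This proves statement 1 on the unit circle. The harmonic function $\operatorname{Im}G$ vanishes on the real axis and at infinity, so the maximum principle extends the inequality to $|\lambda|>1$.

For real $\lambda$ with $|\lambda|\ge1$, $D$ has the sign of $\lambda$. On $(-\infty,-1]$, and also on $[1,\infty)$ when $p=1$, we have $\partial_\lambda D=1-\varphi/(\lambda-1+p)^2\ge0$. For $p<1$, statement 1 and the Cauchy–Riemann equations give $G'\le0$ on $(1,\infty)$. As $G$ is analytic and nonconstant on each half-line, it is strictly decreasing there. Statement 2 follows. ∎

We call $z_\beta$ *spectrally stable* if $1$ is a semisimple eigenvalue of $\mathcal L$ of multiplicity $d$, and the rest of the spectrum lies in a disc of radius less than $1$.

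**Theorem 3.4 (Bump stability).** Let $J_0$ be a nondegenerate pattern, in any dimension. The following hold for all sufficiently large $\beta$.

1. If $p>p_*$ and every eigenvalue $\mu\ne1$ of $M$ lies in $(\mu_-(p),1)$, then $z_\beta$ is spectrally stable.
2. If $p<p_*$, or if $M$ has an eigenvalue outside $[\mu_-(p),1]$, then $\mathcal L$ has a real eigenvalue with $|\lambda|>1$.

*Proof.* **Eigenvalues other than 1.** Assume the hypotheses of statement 1. Suppose that along a sequence $\beta\to\infty$ there are eigenvalues $\lambda_\beta\ne1$ with $|\lambda_\beta|\ge1$. Let $v_\beta$ solve (3.2), with $\|v_\beta\|_{C^1}=1$. The $\lambda_\beta$ are bounded, since $\|T_\beta(\lambda)\|=O(1/|\lambda|)$ uniformly in $\beta$.

If $p=1$, the $\lambda_\beta$ are real. Indeed, $\int\overline{g_\lambda}|v|^2=\int\overline{g_\lambda v}\,K(g_\lambda v)$ is real, whereas $\operatorname{Im}D=(1-f/|\lambda|^2)\operatorname{Im}\lambda$ has a strict sign for nonreal $\lambda$.

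Thus (3.3) applies for every $p>p_*$. By compactness of $M$, a subsequence satisfies $\lambda_\beta\to\lambda$ and $v_\beta\to v=mG(\lambda)Mv\ne0$. So $\mu=1/(mG(\lambda))$ is an eigenvalue of $M$, and in particular it is real. By Lemma 3.3, $\lambda$ is real. The same lemma gives $\mu>1$ if $\lambda>1$, and $\mu\le\mu_-$ if $\lambda\le-1$. Both are excluded. Hence $\lambda=1$ and $v=e\cdot\nabla J_0$ for some nonzero $e\in\mathbb C^d$.

The function $\phi_\beta=\bar e\cdot\nabla J_\beta$ satisfies $\phi_\beta=K(g_1\phi_\beta)$, by (3.1). Symmetry of $K$ then gives
$$\int\frac{g_{\lambda_\beta}-g_1}{\lambda_\beta-1}\,\phi_\beta v_\beta=0 .$$
By Lemma 3.1, the left side tends to $G'(1)\,\bar e^T\Lambda e\ne0$, a contradiction.

**The eigenvalue 1.** Since $T_\beta(1)\to M$ in norm, $\ker(I-\mathcal L)$ has dimension at most $d$. It is therefore spanned by the translation modes $\partial_jz_\beta=f'q^2\,\partial_jJ_\beta\,(1,1/p)$. Direct substitution shows that
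$$\psi(a,r)=\int q\,\nabla J_\beta\,\Big(a-\frac fp\,r\Big)\in\mathbb R^d$$
satisfies $\psi\mathcal L=\psi$. Its pairing with the translation modes is the matrix
$$B_\beta=\int f'q^3\Big(1-\frac f{p^2}\Big)\nabla J_\beta\nabla J_\beta^T\ \longrightarrow\ -G'(1)\Lambda . \tag{3.8}$$
This matrix is invertible for large $\beta$, which rules out Jordan chains. Statement 1 follows.

**Instability.** In each case of statement 2 there are an eigenvalue $\mu$ of $M$ and a real $\lambda_1$, with $|\lambda_1|>1$, such that $mG(\lambda_1)\mu>1$:

- if $p<p_*$, take $\mu=1$ and $\lambda_1$ slightly above $1$, using (3.5);
- if $\mu>1$, take $\lambda_1$ slightly above $1$;
- if $\mu<\mu_-$, take $\lambda_1$ slightly below $-1$.

On the half-line from $\lambda_1$ to infinity away from the origin, $g_\lambda$ has a fixed sign. Hence $T_\beta(\lambda)$ has the same nonzero spectrum as the self-adjoint operator $\pm|g_\lambda|^{1/2}K|g_\lambda|^{1/2}$. The top of this spectrum is continuous in $\lambda$. It exceeds $1$ at $\lambda_1$ for large $\beta$, by (3.3), and tends to $0$ at infinity. It therefore equals $1$ somewhere on the half-line. ∎

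**Remark 3.5 (Single bumps on a ring).** For $d=1$ and $\Omega=(0,\Delta)$, the eigenvalues of $M$ are $1$ and
$$\mu=\frac{W(0)+W(\Delta)}{W(0)-W(\Delta)} .$$
If $-W(0)\le W(\Delta)<0$, then $\mu\in[0,1)$, so the bump is stable for $p>p_*$ and unstable for $p<p_*$. The interface map of [3] gives the criterion $|\mu|<1$ and does not detect this transition. For steep sigmoids the lower limit also differs from $-1$: for instance, $\mu_-(1)=-2/(3\log3)$.

## 4. Bumps in the Markov chain model

Write $z^\theta=z_\beta(\cdot-\theta)$ and $\mathcal O=\{z^\theta\}$. We start the chain with independent neurons, whose spiking and refractory probabilities are $z_\beta(x_i)$. Then $\eta(0):=z_N(0)-z_\beta$ obeys the bounds of Lemma 2.1, with the same proof.

**Theorem 4.1 (Persistence, wandering and escape).** Fix $\beta$ large enough for Theorem 3.4 to apply. In case 1 of that theorem, the following hold.

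(a) For each $\delta>0$ there is $c_0>0$ such that, for large $N$,
$$\Pr\big(\operatorname{dist}(z_N(t),\mathcal O)\le\delta\text{ for all }t\le e^{c_0N}\big)\ge1-e^{-c_0N}.$$

(b) There are phases $\theta_N(t)\in\mathbb R^d$ such that $\sup_{t\le\tau N}\|z_N(t)-z^{\theta_N(t)}\|\to0$ in probability for each $\tau$. The process $\tau\mapsto\theta_N(\lfloor N\tau\rfloor)$ converges in law to a Brownian motion with constant drift and covariance
$$\Sigma_\beta=|\mathbb X|\,B_\beta^{-1}\Big(\int q^3\Big[f(1-f)+\frac{1-p}{p^2}f^3\Big]\nabla J_\beta\nabla J_\beta^T\Big)B_\beta^{-1}.$$
The drift vanishes if $J_0$ is even. Moreover,
$$\lim_{\beta\to\infty}\Sigma_\beta=\frac{4p(1-p)(1+2p)}{(3p^2+p-1)^2}\,|\mathbb X|\,\Lambda^{-1}\Big(\int_\Omega\nabla J_0\nabla J_0^T\Big)\Lambda^{-1}. \tag{4.1}$$

In case 2, the following holds instead.

(c) There are $\delta,C>0$ such that, with probability tending to one, $\operatorname{dist}(z_N(t),\mathcal O)>\delta$ for some $t\le C\log N$.

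*Proof.* **Asymptotic phase.** In case 1, choose $\varrho<1$ larger than the spectral radius of the stable part of $\mathcal L$. For $z$ near $z_\beta$, we solve
$$z^\theta+\zeta_0=z,\qquad \zeta_{t+1}=\Phi(z^\theta+\zeta_t)-z^\theta$$
for $\theta$ and a sequence with $\sup_t\varrho^{-t}\|\zeta_t\|<\infty$. These equations are smooth in this weighted space. Their linearisation at $(\theta,\zeta)=(0,0)$ is invertible: solve for the stable component of $\zeta$ forwards, for its neutral component backwards from infinity, and then for $\theta$.

The implicit function theorem gives a smooth function $\Theta$ with
$$\|\Phi^t(z)-z^{\Theta(z)}\|\le C\varrho^t\|z-z_\beta\| . \tag{4.2}$$
By translation, $\Theta$ extends to a tube around $\mathcal O$, with its first three derivatives bounded. It is defined modulo the discrete group of translations fixing $z_\beta$. Since it is determined by $\lim_t\Phi^t(z)$, it is translation equivariant and satisfies $\Theta\circ\Phi=\Theta$. Differentiating these two properties gives $D\Theta(z_\beta)=-B_\beta^{-1}\psi$.

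**Proof of (a).** By (4.2), some iterate $\Phi^{t_0}$ halves the distance to $\mathcal O$ in a small tube. Since $\Phi$ is Lipschitz on bounded sets, induction over blocks of length $t_0$ gives
$$\operatorname{dist}(z_N(t),\mathcal O)\le C\max_{s\le t}\|\eta(s)\|, \tag{4.3}$$
as long as the maximum stays below a fixed constant. Lemma 2.1 and a union bound prove (a).

**Proof of (b).** Let $\theta_N(t)$ be the lift of $\Theta(z_N(t))$ that starts near $0$. Stop the chain when $\|\eta\|>N^{-1/4}$. By Lemma 2.1, this has vanishing probability on the time scale $N$, and changes conditional moments by less than any power of $1/N$. The first claim follows from (4.2) and (4.3). Before stopping,
$$\theta_N(t+1)-\theta_N(t)=D\Theta[\eta]+\tfrac12D^2\Theta[\eta,\eta]+O(\|\eta\|^3),$$
with $\eta=\eta(t+1)$ and derivatives evaluated at $\Phi(z_N(t))$.

Let $\mathfrak b$ be a bounded bilinear form on $\mathcal H$. Let $\mathfrak b_1(x)$ and $\mathfrak b_2(x)$ be the values of its quadratic form at $(\delta_x,0)$ and $(0,\delta_x)$. If $z_N(t)=(a,r)$, conditional independence gives
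$$N\,\mathbb E\,\mathfrak b(\eta,\eta)=|\mathbb X|\Big(\big\langle\pi_N-a-r,\ f(J)(1-f(J))\,\mathfrak b_1\big\rangle+p(1-p)\langle r,\mathfrak b_2\rangle\Big)+o(1). \tag{4.4}$$
The $\mathfrak b_j$ are Lipschitz, uniformly for bounded $\mathfrak b$, because $k>d/2+1$. By (4.3), we may therefore replace $z_N(t)$ by $z^{\theta_N(t)}$, and $\pi_N$ by $1$, at a uniform cost $o(1)$. Equivariance removes the dependence on $\theta_N(t)$.

It follows that $N$ times the conditional mean of the increment converges uniformly to a constant vector. If $z_\beta$ is even, reflection reverses $\Theta$ and preserves the limiting form of (4.4), so this vector is zero. Likewise, $N$ times the conditional covariance converges to $\Sigma_\beta$, on inserting $D\Theta=-B_\beta^{-1}\psi$ and the densities $q$ and $fq/p$.

Conditional fourth moments are $O(N^{-2})$, so the Lindeberg condition holds. The martingale functional central limit theorem [7, Theorem 7.1.4] gives the Brownian limit. Formula (4.1) follows from (3.5), (3.8) and dominated convergence.

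**Proof of (c).** Split $\zeta=z_N-z_\beta$ as $\zeta_u+\zeta_s$, according to the spectrum in $|\lambda|>1$ and in $|\lambda|\le1$. For small $\varepsilon>0$, choose an equivalent norm $\|\zeta\|=\|\zeta_u\|+\|\zeta_s\|$ with
$$\|\mathcal L\zeta_u\|\ge(1+3\varepsilon)\|\zeta_u\|,\qquad\|\mathcal L\zeta_s\|\le(1+\varepsilon)\|\zeta_s\| .$$
On a small ball $\|\zeta\|\le\delta_1$, the nonlinear remainder is at most $\varepsilon\|\zeta\|$. There $V=\|\zeta_u\|-\|\zeta_s\|$ satisfies
$$V(t+1)\ge(1+2\varepsilon)V(t)-\|\eta(t+1)\| . \tag{4.5}$$

For fixed $t_0$, we have $\zeta(t_0)=\sum_{s\le t_0}\mathcal L^{t_0-s}\eta(s)+O_{\Pr}(1/N)$. Let $\chi$ be a real left eigenvector with eigenvalue $\lambda$, $|\lambda|>1$. Applying the central limit theorem conditionally at each step, the variables $\sqrt N\chi(\eta(s))$, $s\le t_0$, converge jointly to independent centred Gaussians. The one with $s=0$ has positive variance, since initially all three states have positive probability at every site.

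Given $\alpha>0$, there are thus constants $c_\alpha,C_\alpha>0$, independent of $t_0$, such that
$$\sqrt N\,V(t_0)\ge c_\alpha|\lambda|^{t_0}-C_\alpha(1+\varepsilon)^{t_0}$$
with probability at least $1-\alpha-o(1)$. Markov's inequality also gives $A_\alpha$, independent of $t_0$, such that
$$\sqrt N\sum_{s\ge1}(1+2\varepsilon)^{-s}\|\eta(t_0+s)\|\le A_\alpha$$
with probability at least $1-\alpha$.

Since $|\lambda|\ge1+3\varepsilon$, we can choose $t_0$ so that the first lower bound exceeds $A_\alpha+1$. Then (4.5) yields $V(t)\ge(1+2\varepsilon)^{t-t_0}N^{-1/2}$, up to and including the exit time from the ball. Exit therefore occurs by time $C\log N$, with $C$ independent of $\alpha$.

At exit, $\|\zeta_u\|\ge\delta_1/2$ and, with probability tending to one, $\|\zeta\|\le C\delta_1$. Points of $\mathcal O$ within $O(\delta_1)$ of $z_\beta$ have unstable component $O(\delta_1^2)$, because the tangent space of $\mathcal O$ is neutral. For small $\delta_1$, the distance to $\mathcal O$ is thus at least $\delta_1/4$. Let $\alpha\to0$. ∎

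## 5. Travelling waves

We now take $d=1$ and $W(x)=\sum_jw(x+2Lj)$, where $w$ is an even Schwartz function. The Heaviside rate $\beta=\infty$ is allowed in this section.

### 5.1. Wave construction and interface dynamics

As in [3], the wave of speed $c>0$ has synaptic profile
$$J_{\rm tw}(x)=\kappa\int_{-2c}^{-c}w(x-y)\,dy .$$
We assume that $J_{\rm tw}>h$ on $(-3c,0)$, that $J_{\rm tw}<h$ outside $[-3c,0]$, and that
$$w(c)>\max\{0,2w(2c)\},\qquad w(4c)\le0 . \tag{5.1}$$
Thus $h=\kappa\int_c^{2c}w$. The inequality $w(c)>2w(2c)$ selects the branch on which $c$ increases with $\kappa$, and the last inequality expresses lateral inhibition.

On the line with $\beta=\infty$, the mean-field map has an exact wave with this profile for every $p$. Neurons spike on $(-2c,-c]$, are refractory with probability $(1-p)^j$ on $(-(j+3)c,-(j+2)c]$ for $j\ge0$, and are otherwise quiescent.

For a perturbed wave, let $[\ell_t,y_t]$ be the set where $J(\cdot,t)\ge h$. Neurons in $(y_{t-2},y_{t-1}]$ spike at time $t$. So does a fraction $p$ of those in $[\ell_{t-1},y_{t-4}]$, if this interval is nonempty, since they have recovered before leaving the active set. Define
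$$v_t=y_{t-1}-y_{t-2}-c,\qquad e_t=p\,(y_{t-4}-\ell_{t-1})_+,\qquad X_t=(e_t,v_t,v_{t-1},v_{t-2}).$$
The resulting profile is
$$\widehat J_t(x)=\kappa\int_{y_{t-2}}^{y_{t-1}}w(x-y)\,dy+\kappa p\int_{y_{t-4}-e_t/p}^{y_{t-4}}w(x-y)\,dy . \tag{5.2}$$
Its two threshold crossings define a Lipschitz map $X_{t+1}=\Psi(X_t)$ near $0$. This map is smooth apart from the positive part in $e_{t+1}$. Lemma 5.2 will justify (5.2) for the chain.

Put
$$b=\frac{w(2c)}{w(c)-w(2c)},\qquad\gamma=\frac{w(4c)}{w(c)-w(2c)},\qquad p_{\rm tw}=\frac1{1+b-\gamma}=\frac{w(c)-w(2c)}{w(c)-w(4c)} .$$
By (5.1), $|b|<1$ and $\gamma\le0$. Write $y_t=y_{t-1}+c+v_{t+1}$ and $\ell_t=y_{t-2}-c-s$. To first order, the two threshold conditions read
$$(w(2c)-w(c))v_{t+1}+w(2c)v_t+w(4c)e_t=0,$$
$$(w(2c)-w(c))s+w(2c)v_t+w(c)e_t=0 .$$
Since $y_{t-3}-\ell_t=s-v_{t-1}$, we obtain $\Psi=\Psi_0+O(|X|^2)$, where $\Psi_0$ is given by
$$v_{t+1}=bv_t+\gamma e_t,\qquad e_{t+1}=\Big(\frac p{p_{\rm tw}}\,e_t+p(v_{t+1}-v_{t-1})\Big)_+ . \tag{5.3}$$

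### 5.2. Travelling wave stability

**Proposition 5.1 (Interface stability).** If $p<p_{\rm tw}$, the fixed point $0$ of $\Psi$ is locally exponentially stable. Moreover, every sequence with $e_t\ge0$, $|X_0|\le\delta$ and $|X_{t+1}-\Psi(X_t)|\le\delta$ satisfies $|X_t|\le C\delta$, provided $\delta$ is small. If $p>p_{\rm tw}$, then $\Psi$ has a nonzero orbit that tends exponentially to $0$ as $t\to-\infty$.

*Proof.* Let $k_0=p/p_{\rm tw}$. Eliminating $v$ from (5.3) gives
$$e_t=\big((Ze)_t+g_t\big)_+\qquad(t\ge0).$$
Here $g$ depends only on $X_0$ and satisfies $\|g\|_{\ell^2}\le C|X_0|$. The operator $Z$ is the strictly causal convolution with transfer function
$$Z(\lambda)=\frac{k_0}\lambda+p\gamma\,\frac{1-\lambda^{-2}}{\lambda-b}.$$
For $\lambda=e^{i\theta}$ and $x=\cos\theta$,
$$\operatorname{Re}Z(\lambda)=k_0x+p|\gamma|(1-x)\,\frac{2(1+x)(b-2x)}{1+b^2-2bx}.$$
The last fraction is at most $1$, because its denominator minus its numerator equals $(1-b+2x)^2$. Since $k_0=p(1+b+|\gamma|)$,
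$$\operatorname{Re}Z(e^{i\theta})\le p\big((1+b)x+|\gamma|\big)\le k_0=Z(1). \tag{5.4}$$

Suppose $k_0<1$, and let $\bar e$ be the sequence $e$ truncated at a finite time. Sum the identity $e_t^2=e_t((Ze)_t+g_t)$ up to that time. Causality, Parseval's identity and (5.4) give
$$\|\bar e\|_{\ell^2}^2\le k_0\|\bar e\|_{\ell^2}^2+C|X_0|\,\|\bar e\|_{\ell^2} .$$
Hence $\sum_t|X_t|^2\le C|X_0|^2$ along every orbit of $\Psi_0$. Restarting at any $s\le t$ gives $|X_t|^2\le C|X_s|^2$, and so $(t+1)|X_t|^2\le C^2|X_0|^2$.

Some iterate therefore satisfies $|\Psi_0^{t_0}(X)|\le|X|/4$. As $\Psi_0$ is Lipschitz, the perturbed sequence obeys
$$|X_{t+t_0}|\le\tfrac14|X_t|+C(|X_t|^2+\delta)$$
near $0$. Both stability claims follow.

Suppose $k_0>1$. Since $Z(1)>1$ and $Z(\infty)=0$, we have $Z(\lambda)=1$ for some $\lambda>1$. Let $\widetilde\Psi$ be the smooth map obtained by omitting the positive part. Then $D\widetilde\Psi(0)$ has an eigenvector $Y$ for $\lambda$, with $e$-component $1$.

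Choose $\sigma\in(\lambda,\lambda^2)$ that is not the modulus of an eigenvalue. The linearised difference operator has a bounded right inverse on sequences of size $O(\sigma^t)$ on a negative half-line, and the quadratic terms are $O(\lambda^{2t})$. The contraction principle gives an orbit $X_t=\lambda^tY+O(\sigma^t)$ of $\widetilde\Psi$ for sufficiently negative $t$. Along it $e_t>0$, so it is an orbit of $\Psi$. ∎

### 5.3. Waves in the Markov chain model

A configuration is *$\delta$-close* to the wave if, outside a set of neurons of measure at most $\delta$, it is quiescent on $(-c,L]$, spiking on $(-2c,-c]$, refractory on $(-3c,-2c]$, and not spiking on $(-L,-3c]$. For such data we set $y_t=ct$ for $t<0$, and $X_0=0$.

We also use data *prepared* from a small $X_0$. Set $y_{-1}=-c$ and recover $y_{-2},y_{-3},y_{-4}$ from $X_0$. Neurons are quiescent ahead of $y_{-1}$, spiking on $(y_{-2},y_{-1}]$, and refractory on $(y_{-3},y_{-2}]$. Independently with probability $p$, they are quiescent on $(y_{-4},y_{-3}]$ and spiking on $[y_{-4}-e_0/p,y_{-4}]$. All remaining neurons are refractory.

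Below, "$L,\beta,N$ large" means that these parameters are chosen in that order, and crossings are lifted to $\mathbb R$.

**Lemma 5.2 (Reduction to the interfaces).** There are constants $C,\delta_0>0$ with the following property. Let $\varepsilon>0$ be small, let the initial data be $\varepsilon$-close or prepared, and let $L,\beta,N$ be large. Then for some $c_0>0$, with probability at least $1-e^{-c_0N}$, the set $\{J(\cdot,t)\ge h\}$ is an arc $[\ell_t,y_t]$ and
$$|X_{t+1}-\Psi(X_t)|\le C\varepsilon$$
for every $t\le e^{c_0N}$ such that $\max_{s\le t}|X_s|\le\delta_0$.

*Proof.* Realise recoveries by independent Bernoulli($p$) variables $R_i(t)$, and firing decisions by independent uniform variables. Let $n_0=\lfloor L/(4c)\rfloor$. Call a neuron

- *faulty at $t$* if its firing decision differs from $\mathbf 1\{J(x_i,t)\ge h\}$;
- *slow at $t$* if $R_i(s)=0$ for all $t-n_0<s<t$.

Choose $L$ so that $2L(1-p)^{n_0-1}\le\varepsilon/2$, and so that $W-w$ is at most $\varepsilon$ in $C^1$ on $[-L-5c,L+5c]$.

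While $J$ is $C^1$-close to a translate of $J_{\rm tw}$, it has exactly two crossings, both transversal. The expected measure of faulty neurons is then $o_\beta(1)+O(1/N)$, for fixed $L$. By Hoeffding's inequality, for large $\beta$ and $N$ the following hold at each such step, except with probability $O(N^2e^{-c_0N})$:

1. faulty neurons have measure at most $\varepsilon/n_0$;
2. slow neurons have measure at most $\varepsilon$;
3. in every arc $I$, the neurons with $R_i(t)=1$ have measure within $\varepsilon$ of $p|I|$.

The analogue of 3 holds for the random choices in prepared data. A union bound, with a smaller $c_0$, covers $e^{c_0N}$ steps.

We show inductively that $\|J(\cdot,t)-\widehat J_t\|_{C^1}\le C\varepsilon$. At $t=0$ this follows from the initial data. For $t\geq1$, discard the neurons that were faulty in the last $n_0+4$ steps, or slow in the last four. For $\varepsilon$-close data, discard also the initial exceptional set and the neurons in $[\ell_0,-3c]$. The discarded measure is at most $C\varepsilon$, with $C$ independent of $L$.

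A retained neuron can spike at time $t$ only if it lies in $[\ell_{t-1},y_{t-1}]$. It then lies in $(y_{s-1},y_s]$ for some $s\in\{t-4,\dots,t-1\}$. Fronts advance by at most $2c$ per step, and active arcs have length at most $4c$.

If $s\ge n_0$, the neuron was therefore outside the active arc for the $n_0$ steps before $s$. Being neither faulty nor slow, it is quiescent at time $s$. If $0\le s<n_0$, it has been quiescent since time $0$. In either case it spikes at $s+1$ and is refractory at $s+2$. It spikes again at $s+4$ exactly when $R_i(s+2)=1$ and $x_i\ge\ell_{s+3}$. For $s<0$, the initial data prescribe the remaining part of this sequence.

The retained neurons spiking at time $t$ are thus those in $(y_{t-2},y_{t-1}]$, together with those in $[\ell_{t-1},y_{t-4}]$ for which $R_i(t-2)=1$. Property 3 and summation by parts give (5.2) up to $C\varepsilon$ in $C^1$. Transversality then shows that the crossings differ from those of $\widehat J_t$ by at most $C\varepsilon$. This closes the induction and proves the lemma. ∎

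We call a trajectory *$\delta$-coherent up to time $T$* if, for all $t\le T$, the active set is an arc with
$$|y_t-\ell_t-3c|\le\delta,\qquad|y_t-y_{t-1}-c|\le\delta .$$

**Theorem 5.3 (Travelling wave stability).** Under the assumptions of Section 5.1, there are $C,\delta_1>0$ such that the following hold for each small $\delta>0$ and for $L,\beta,N$ large.

1. Let $p<p_{\rm tw}$. There is $c_0>0$ such that, from every $\delta$-close configuration, the chain is $C\delta$-coherent up to time $e^{c_0N}$ with probability at least $1-e^{-c_0N}$.
2. Let $p>p_{\rm tw}$. From some $\delta$-close configuration, with probability tending to one as $N\to\infty$, the chain loses $\delta_1$-coherence by time $C\log(1/\delta)$.

*Proof.* For statement 1, combine Proposition 5.1 with Lemma 5.2 at $\varepsilon=\delta$. This gives $|X_t|\le C\delta$, and hence coherence.

For statement 2, prepare the data from a point of the backward-decaying orbit in Proposition 5.1, of size a small multiple of $\delta$. These data are $\delta$-close. The orbit reaches a fixed size $\delta_2<\delta_0$ within $C\log(1/\delta)$ steps. Since $\Psi$ is Lipschitz, Lemma 5.2 with $\varepsilon$ small enough shows that the chain reaches $|X_t|\ge\delta_2/2$ by then.

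On the other hand, $\delta_1$-coherence implies $|X_t|\le C\delta_1$. Choose $\delta_1$ to contradict this. Averaging over the prepared data provides a deterministic initial configuration. ∎

## 6. Coexistence of bumps and waves

The three regimes occur in an elementary example. Let
$$w(x)=(1-x^2)e^{-x^2/2}=U'(x),\qquad U(x)=xe^{-x^2/2}.$$
Take $c=0.55$ and $h/\kappa=U(2c)-U(c)\approx0.128$.

An interval of half-width $a\le1$ centred at $0$ generates a profile proportional to
$$e^{-x^2/2}\cosh(ax)\,\big(a-x\tanh(ax)\big).$$
This decreases strictly in $|x|$ while it is positive, and is negative thereafter. The crossing assumptions therefore hold for the wave, and for every bump of width at most $2$.

We have $w(c)\approx0.600$, $w(2c)\approx-0.115$ and $w(4c)\approx-0.341$. So (5.1) holds and $p_{\rm tw}\approx0.759$. For $0.37\le p\le1$, the bump equation $U(\Delta)=mh/\kappa$ has a root $\Delta\in(1,2)$, and there $-w(0)<w(\Delta)<0$. This bump persists on long rings by the implicit function theorem, and Remark 3.5 applies to it. For $L,\beta,N$ large, Theorems 4.1 and 5.3 give:

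| Recovery probability | Bump | Travelling wave |
|---|---|---|
| $0.37\le p<p_*$ | unstable | stable |
| $p_*<p<p_{\rm tw}$ | stable | stable |
| $p_{\rm tw}<p\le1$ | stable | unstable |

## 7. Discussion

The two transitions have different origins. Bumps lose stability because a displaced interface recruits rested neurons, which fire more than those already inside the bump. This effect is confined to the transition layer, which explains why $p_*$ does not depend on the kernel or the dimension. Formula (4.1) shows the same effect on the stable side: the diffusion coefficient in the steep limit carries a factor that diverges like $(p-p_*)^{-2}$. Waves lose stability because neurons recover early enough to fire again at the rear edge, and this depends on the kernel through three of its values.

The results have limitations. For bumps, $\beta$ is large but finite and $N\to\infty$ first, and we give no explicit bound on the steepness required. Waves are treated on long rings only, and in the finite network they are controlled up to an arbitrarily small fixed tolerance. The critical parameter values themselves are not covered. It remains open which states the chain selects after either instability, and whether the bump results hold for the finite chain with an exact Heaviside rate.
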